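\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\operatorname{PP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}

\title[Recognizing potential positivity]{Recognizing potentially positive elements of free groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of a free group is potentially positive if some automorphism takes it to a word with no inverses. We prove that in every fixed rank this property is decidable in polynomial time. The main step is a length bound of optimal order: a potentially positive word of length $n$ is positive in some basis of total length $O(n)$. The bound also shows that the potentially positive words form a context-sensitive language in every rank.
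\end{abstract}

\maketitle

\section{Introduction}

Let $F_r=F(X)$ be the free group on a set $X$ of $r\geq2$ generators. An element is \textbf{positive} if no inverse of a generator appears in its reduced form. It is \textbf{potentially positive} if it is positive with respect to some basis, or equivalently if an automorphism takes it to a positive element.

The notion comes from one-relator groups. The isomorphism type of $\langle X\mid w\rangle$ depends only on the automorphic orbit of $w$, so the following theorems reach beyond the positive words for which they were stated.
\begin{itemize}
\item A one-relator group with a positive relator is residually solvable \cite{Baumslag}.
\item If the positive relator also satisfies $C'(1/6)$, the group is residually finite \cite{Wise}.
\end{itemize}
To apply them, one has to recognize potential positivity. Whether this can be done algorithmically is Problem F34(a) on the list of Baumslag, Myasnikov and Shpilrain \cite{BMS}. Dinowitz, Koch-Hyde, O'Connor and Olive \cite{DKOO} pose the quantitative form of the problem.

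\begin{question}\label{Q}
What is the computational complexity of potential positivity in $F_r$?
\end{question}

In rank two there are algorithms due to Goldstein \cite{Goldstein}, Lee \cite{Lee}, and Silva and Weil \cite{SW}. A quadratic-time algorithm was found by Koch-Hyde, O'Connor and Olive; see the survey \cite[\S4]{Shpilrain}. To our knowledge, no algorithm has been published for any $r\geq3$. From below, \cite{DKOO} shows that the language $\PP_r$ of cyclically reduced potentially positive words is not a well-nested multiple context-free language, and in particular is not context-free.

Our main result places the problem in $\mathrm P$ in every rank.

\begin{theorem}\label{thm:main}
For every $r\geq 2$ there is a polynomial-time algorithm which decides whether a word $w\in F_r$ is potentially positive, and if so finds an automorphism taking $w$ to a positive word.
\end{theorem}

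It rests on a bound for the size of the basis one has to look for.

\begin{theorem}\label{thm:linear}
For every $r\geq 2$ there is a constant $C_r$ such that every potentially positive word of length $n\geq1$ in $F_r$ is positive with respect to a basis of total length at most $C_rn$.
\end{theorem}

Linear growth is necessary (Proposition~\ref{prop:sharp}). Together with \cite{DKOO}, the next consequence determines the level of $\PP_r$ in the Chomsky hierarchy.

\begin{corollary}\label{cor:CS}
For every $r\geq2$ the language $\PP_r$ is context-sensitive.
\end{corollary}

The proof of Theorem~\ref{thm:linear} does not give a value for $C_r$, and the algorithm uses $C_r$ as a parameter. We return to this in Section~\ref{sec:towards}.

To prove Theorem~\ref{thm:linear}, we choose an automorphism making $w$ positive as economically as possible, and encode it by partial isometries of a finite tree. Away from a set of size $O(n)$, every vertex of the tree lies in exactly two domains. Dickson's lemma then limits how long an orbit can stay in a bounded number of pieces of the tree. An Euler characteristic count reduces the general situation to one in which boundedly many pieces matter.

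Systems of partial isometries are the setting of the Rips machine \cite{BF,GLP}, which grew out of Makanin's work on word equations. Ours resemble the surface-type systems of Coulbois and Hilion \cite{CH}. Lemma~\ref{lem:start} uses a form of Whitehead's cut vertex argument \cite{Whitehead}, and the count in Proposition~\ref{prop:count} adapts the index computation of Gaboriau and Levitt \cite{GL}. We give full proofs of the versions we need.

Theorem~\ref{thm:linear} still leaves exponentially many bases to try. The algorithm instead enumerates patterns of cancellation, which turn out to be polynomial in number. Recovering a most general solution from its lengths is a familiar device for word equations; compare \cite{PR}.

\section{Background}

\subsection{Free groups}
Fix a second alphabet $Y$ with $r$ letters. A \textbf{solution} for $w\in F(X)$ is an isomorphism $\varphi:F(X)\to F(Y)$ such that $\varphi(w)$ is positive. For a homomorphism $\theta$ between free groups with given bases, $\|\theta\|$ is the sum of the lengths of the images of the generators. Theorem~\ref{thm:linear} thus asks for a solution with $\|\varphi^{-1}\|\leq C_rn$. Constants implied by $O(\cdot)$ depend only on $r$.

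We use two published facts about isomorphisms.

\begin{theorem}[{\cite{LSV}, using \cite{AKB}}]\label{thm:LSV}
There are constants $c,M$, depending only on $r$, such that every isomorphism $\varphi:F(X)\to F(Y)$ can be composed with an inner automorphism to give an isomorphism $\varphi_1$ with $\|\varphi_1\|\leq c\,\|\varphi^{-1}\|^M$.
\end{theorem}

\begin{theorem}[Bounded cancellation \cite{Cooper,GJLL}]\label{thm:BCC}
Let $\psi:F(Y)\to F(X)$ be an isomorphism. If $u'$ is a prefix of a reduced word $u$, then $|\psi(u')|\leq|\psi(u)|+\|\psi\|$.
\end{theorem}

\subsection{Potential positivity}
An injective homomorphism is as good as an isomorphism. This observation is close to the theorem of Clark and Goldstein \cite{CG} that stable potential positivity implies potential positivity.

\begin{proposition}\label{prop:inj}
Let $\theta:F(X)\to F(\Omega)$ be injective, and suppose that no letter occurs in $\theta(w)$ together with its inverse. Then $w$ has a solution, which can be computed from $\theta$ in polynomial time.
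\end{proposition}
\begin{proof}
After inverting some letters of $\Omega$ we may assume that $\theta(w)$ is positive. The Stallings graph \cite{Stallings} of the image of $\theta$ has rank $r$, and $\theta(w)$ labels a directed loop in it. Collapsing a spanning tree gives a basis in which this loop is positive.
\end{proof}

\begin{proposition}\label{prop:sharp}
The word $w=x_1x_2^kx_1x_2^{-k}$ is potentially positive in $F_r$, and each of its solutions satisfies $\|\varphi^{-1}\|\geq k$.
\end{proposition}
\begin{proof}
The automorphism $x_1\mapsto x_1x_2^k$ makes $w$ positive. Suppose $\|\varphi^{-1}\|<k$. We obtain $w$ by substituting the words $\varphi^{-1}(y)$ into the positive word $\varphi(w)$ and reducing. Two letters of the subword $x_2^k$ must come from the same position in two copies of the same $\varphi^{-1}(y)$. Hence a nonempty subword of $\varphi(w)$ is conjugate to a positive power of $\varphi(x_2)$, and $\varphi(x_2)$ has positive exponent sum. The subword $x_2^{-k}$ shows in the same way that this sum is negative.
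\end{proof}

\subsection{Counting tools}
Dickson's lemma says that every subset of $\mathbb N^d$ has finitely many minimal elements for the coordinatewise order. We also need the following.

\begin{theorem}[Warren \cite{Warren}]\label{thm:Warren}
Given $m\geq k$ real polynomials of degree at most $d$ in $k$ variables, the number of sign vectors in $\{+,-\}^m$ that they take is at most $(4edm/k)^k$.
\end{theorem}

\section{Trees and systems}\label{sec:systems}

In this section and the next, $w$ is a potentially positive word of length $n\geq1$. We put $W=X\cup\{w\}$ and fix a solution $\varphi$ which minimizes
\[
c(\varphi)=\sum_{g\in W}|\varphi(g)|.
\]
Let $T$ be the Cayley tree of $F(X)$. The formula $v\cdot u=\varphi^{-1}(u)^{-1}v$ defines a right action of $F(Y)$ on $T$ by isometries, which is free on vertices and on edges. Let $P$ be the convex hull of $1$ and the vertices $g^{-1}$ for $g\in W$. It has at most $n+r$ edges.

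\subsection{Systems}

\begin{definition}\label{def:system}
A \textbf{system} consists of the following data.
\begin{enumerate}[label=(S\arabic*)]
\item A finite alphabet $\Sigma\supseteq Y$ and a nonempty word $\lambda(a)$ over $Y^{\pm1}$ for each $a\in\Sigma$, with $\lambda(y)=y$ for $y\in Y$. We extend $\lambda$ to words over $\Sigma^{\pm1}$ without cancelling, and put $v\cdot u=v\cdot\lambda(u)$.
\item A finite subtree $K\subset T$ and nonempty subtrees $A_a\subseteq K$ for $a\in\Sigma^{\pm1}$, called \textbf{domains}, with $A_a\cdot a=A_{a^{-1}}$. A \textbf{step} with letter $a$ moves a vertex or an edge of $A_a$ to its image under $a$. A \textbf{track} is a sequence of steps, none of which undoes the one before. We require that no track of edges visits an edge twice.
\item A set $Z$ of \textbf{special} vertices of $K$, containing the vertices of $P$. Every other vertex of $K$ lies in exactly two domains, and both of them contain all the edges of $K$ at that vertex.
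\item For each $g\in W$, a track $\gamma_g$ from $1$ to $g^{-1}$ whose label is sent by $\lambda$ to the reduced word $\varphi(g)$.
\item For each $t\in\Sigma\setminus Y$, a step $\tau_t$ with letter $t$ between special vertices, and a track $\gamma_t$ with the same endpoints. The track has at least two steps, and $\lambda$ sends its label to $\lambda(t)$.
\end{enumerate}
\end{definition}

We regard $Z$ as the subforest it spans. It may always be enlarged. A \textbf{region} is a component of the forest spanned by the non-special vertices, and its \textbf{boundary edges} are those joining it to $Z$. By (S3), a region and its boundary edges lie in the same two domains. A track arriving in a region therefore has exactly one continuation.

The \textbf{spine} is the convex hull of $Z$, and the edges of $K$ outside it are \textbf{pure}. Deleting a pure edge cuts off a subtree with no special vertex, which is the \textbf{branch} of the edge. The endpoint of the edge outside the branch is its \textbf{root}.

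\begin{lemma}\label{lem:start}
There is a system with $\Sigma=Y$ in which $Z$ has $O(n)$ vertices and $O(1)$ components, and every leaf of $K$ lies on some $\gamma_g$.
\end{lemma}
\begin{proof}
Let $\gamma_g$ be the sequence of vertices $1\cdot u$, where $u$ runs over the prefixes of $\varphi(g)$. Let $K$ be the convex hull of all these vertices. Let $A_a$ be the convex hull of the vertices which some $\gamma_g$, read forwards or backwards, leaves by the letter $a$. It is nonempty because $\varphi(X)$ generates $F(Y)$. Condition (S2) holds because the action on edges is free.

We claim that each edge $f$ of $K$ outside $P$ lies in at least two domains. Suppose not. Form a directed graph $G$ with two vertices, one for each side of $f$. Give it an edge labelled $y\in Y$ from one side to another, possibly the same, whenever some $\gamma_g$, read in either direction, makes such a step. A letter $y$ labels one edge if $f$ lies in neither $A_y$ nor $A_{y^{-1}}$, and two edges if $f$ lies in exactly one of them. So $G$ has at most $r+1$ edges.

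The $\gamma_g$ are loops in $G$ based at the side containing $P$, and between them they visit both sides. Thus $G$ is connected of rank at most $r$, and the labelling maps $\pi_1G$ onto $F(Y)$. This map must be an isomorphism. Collapse an edge of $G$ joining its two vertices, and rename the other $r$ edges by $Y$. The loop $\gamma_w$ remains directed, so we get a new solution. Some $\gamma_g$ crossed the collapsed edge, so $c$ has decreased. This contradiction proves the claim.

The steps between edges of $K$ form a forest. By the claim, its vertices of valence less than two are edges of $P$. A finite forest has no more vertices of valence at least three than it has leaves. Hence at most $n+r$ edges of $K$ lie in three or more domains.

Let $Z$ consist of the vertices of $P$ and those lying in three or more domains. It is a union of at most $1+(2r)^3$ subtrees, each with at most $n+r$ edges. The claim gives (S3).
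\end{proof}

\subsection{Compression}
The extra letters in a system come from the following operation. Let $e_0,\dots,e_l$ be a track of pure edges with $l\geq2$. Write $a_1,\dots,a_l$ for its letters, $o_i$ for the roots and $D_i$ for the branches, and suppose that $D_{i-1}\cdot a_i=D_i$ for all $i$. The $D_i$ are distinct branches of equal size, so they are disjoint and contain none of the roots.

To \textbf{compress} the track, we make four changes.
\begin{itemize}
\item For $1\leq i\leq l$, delete $e_{i-1}$ and $D_{i-1}$ from $A_{a_i}$, and delete $e_i$ and $D_i$ from $A_{a_i^{-1}}$. For $0<i<l$, delete $e_i$ and $D_i$ from $K$.
\item Add a letter $t$ with $\lambda(t)=\lambda(a_1\cdots a_l)$. The domain $A_t$ consists of $o_0,e_0,D_0$, and $A_{t^{-1}}$ consists of $o_l,e_l,D_l$.
\item Make $o_0$ and $o_l$ special. Let $\tau_t$ be the new step between them, and let $\gamma_t$ be the track $o_0,\dots,o_l$.
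\item In the existing tracks of (S4) and (S5), replace each traversal of $D_0,\dots,D_l$, in either direction, by one step with letter $t^{\pm1}$.
\end{itemize}

The result is again a system. Indeed, the domains remain subtrees because the roots stay in them. The vertices of $D_0$ and $D_l$ exchange one domain for another. In the forest of steps between edges, we have only replaced some unbranched paths by single steps. Finally, the tracks of (S4) and (S5) have special endpoints. They therefore use the deleted steps only in complete traversals, each of which has a step before it and a step after it.

\subsection{Shortening a solution}
Let $\cD$ be a family of regions. Write $N$ for the forest obtained from $K$ by deleting these regions and their boundary edges. A \textbf{passage} is a track of at least one step whose endpoints lie in $N$ and whose other vertices do not.

\begin{lemma}\label{lem:dickson}
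For every $k$ there is a number $b(k)$ with the following property. Suppose that $|\Sigma|\leq k$ and that $\cD$ has at most $k$ boundary edges in total.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No $\gamma_g$ with $g\in W$ has more than $b(k)$ consecutive vertices outside $N$.
\item There is a solution $\varphi'$ such that each $\varphi'^{-1}(y)$ has the form $\varphi^{-1}(\lambda(u_1\cdots u_j))$ with $j\leq b(k)$. Here the $u_i$ are labels of passages, each starting in the component of $N$ where the previous one ends. The first starts, and the last ends, in the component containing $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A presentation of bounded size.}
Call an edge of $K$ inner if it has an endpoint in a region of $\cD$. Each inner edge lies in exactly two domains. Through each boundary edge of $\cD$ take the maximal track of inner edges, and call it a slit. There are at most $k$ slits, and each continues at both ends to an edge of $N$.

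Build a square complex by attaching $A_a\times[0,1]$ to $K$ along $A_a$ and $A_a\cdot a$, for each $a\in\Sigma$. This is a graph of trees over the rose with petals $\Sigma$, so reading labels identifies its fundamental group with $F(\Sigma)$. The open edges of a slit and the open squares adjacent to them form an open disc. Removing these discs leaves a graph of trees. Its vertex spaces are the components of $K$ with the slit edges deleted.

The components of $N$ are among these vertex spaces. Any other vertex space lies in two domains, and no step takes one of its edges to a slit edge. It therefore has valence two in the underlying graph, and both adjacent edge spaces are attached to the whole of it. Suppressing such vertices gives a graph $\Delta$ whose vertices are the components of $N$. Each passage runs along one edge of $\Delta$, and each edge $\epsilon$ arises in this way. Let $\mu(\epsilon)$ be the label of such a passage.

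Restoring the discs attaches one $2$-cell to $\Delta$ for each slit, giving a complex $\Delta^+$. The boundary of the cell consists of the two tracks of vertices running along the sides of the slit. These meet $N$ only at their ends and at boundary edges of $\cD$, so the boundaries have total length at most $3k$ in $\Delta$. Moreover $\Delta$ has at most $k+1$ vertices, and $\chi(\Delta^+)=1-|\Sigma|$. Thus there are only finitely many possibilities for $\Delta^+$. We base it at the component containing $1$. The labelling $\mu$ induces an isomorphism $\pi_1\Delta^+\to F(\Sigma)$.

\emph{A bounded labelling.}
Consider all labellings of the edges of $\Delta$ by words over $\Sigma^{\pm1}$, reduced or not, which induce an isomorphism $\pi_1\Delta^+\to F(\Sigma)$. For each, count the occurrences of every letter of $\Sigma^{\pm1}$ on every edge. By Dickson's lemma, among the labellings with a given set of nonzero counts, only finitely many have minimal counts.

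Hence there is a labelling $\mu'$, from a finite list depending only on $k$, whose counts are at most those of $\mu$ and are nonzero in the same places. Choose $b(k)$ to bound the lengths of all labels in this list. Choose it also so that, for every labelling in the list, each $y\in Y$ is represented by a based loop of at most $b(k)$ edges.

\emph{A new solution.}
The tracks $\tau_t$, $\gamma_t$ and $\gamma_g$ have special endpoints, so they give paths in $\Delta$. The $\gamma_g$ are loops, since $P$ lies in one component of $N$. We have $\mu'(\tau_t)=t$. The word $\mu'(\gamma_t)$ uses only letters of $\mu(\gamma_t)$, and their $\lambda$-images are shorter than $\lambda(t)$. So we can define, by induction on $|\lambda(t)|$,
\[
\lambda'(y)=y,\qquad\lambda'(t)=\lambda'(\mu'(\gamma_t)).
\]
By the same induction, $\lambda'(t)$ is no longer than $\lambda(t)$ and uses only letters of $Y^{\pm1}$ that occur in $\lambda(t)$.

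Let $Q$ be the quotient of $\pi_1\Delta^+$ by the relations $\tau_t=\gamma_t$. Eliminating the letters $t$ one at a time shows that $\lambda\mu$ and $\lambda'\mu'$ both induce isomorphisms $Q\to F(Y)$. Put $\varphi'=(\lambda'\mu')(\lambda\mu)^{-1}\varphi$. Then $\varphi'(g)=\lambda'\mu'(\gamma_g)$ for $g\in W$. Every letter of $\lambda'\mu'(\gamma_w)$ occurs in $\varphi(w)$, so $\varphi'$ is a solution.

We have $c(\varphi')\leq c(\varphi)$. The inequality is strict if some $\gamma_g$ crosses an edge whose $\mu'$-label is shorter than its $\mu$-label. Minimality of $\varphi$ rules this out, which proves (a). For (b), take a loop $\delta$ of at most $b(k)$ edges with $\mu'(\delta)=y$. Then $\varphi'^{-1}(y)=\varphi^{-1}\lambda\mu(\delta)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Suppose that Theorem~\ref{thm:linear} fails in rank $r$. For each $j$, choose a potentially positive word $w_j$ all of whose solutions satisfy $\|\varphi^{-1}\|>j|w_j|$. We pass to the ultrapower over a nonprincipal ultrafilter, and write $w,n,\varphi,T$ for the resulting internal objects. The results of Section~\ref{sec:systems} transfer to internal systems.

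From now on ``finite'' has its ordinary meaning. A nonnegative number in the ultrapower is \textbf{bounded} if it is less than an ordinary integer. It is \textbf{small} if it is at most a bounded multiple of $n$, and \textbf{large} otherwise. Thus $\|\varphi'^{-1}\|$ is large for every solution $\varphi'$. We will use the fact that a hyperfinite internal family of numbers attains its maximum.

\begin{definition}
A system is \textbf{admissible} if:
\begin{itemize}
\item $\Sigma$ is finite;
\item $Z$ has finitely many components, which have small size and large mutual distances;
\item every leaf of $K$ at large distance from $Z$ lies on some $\gamma_g$.
\end{itemize}
\end{definition}

Lemma~\ref{lem:start} gives an admissible system, once we join by paths those components of $Z$ that are a small distance apart.

Identify vertices of $T$ at small distance, and call the classes \textbf{points}. They form a $\Lambda$-tree, where $\Lambda$ is the ultrapower of $\mathbb Z$ modulo numbers of small absolute value. A bar denotes the image in this tree. The hull of finitely many points is a finite union of segments, which we treat as a finite tree.

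The components of $Z$ give finitely many \textbf{special points}. We write $Z(z)$ for the component over $z$. If $z\in\bar A_a$, then $A_a$ meets $Z(z)$, since by (S3) a path towards $Z(z)$ cannot leave $A_a$ at a non-special vertex.

A \textbf{germ} at a point of $\bar K$ is a germ of segments of $\bar K$ starting there. Its \textbf{direction} is the set of endpoints of the segments that represent it. Every germ, and every non-special point, lies in exactly two domains. We speak of steps between points and between germs.

Start at a special point, take a step, and continue for as long as we are at non-special points. Either we reach a special point after finitely many steps, or we obtain an infinite sequence of distinct points, called a \textbf{ray}. An admissible system is \textbf{saturated} if in the first case a single step always suffices. We can saturate a system without changing its rays, by adding to $Z$ one vertex over each of the finitely many intermediate points. In a saturated system, the steps between special points form a finite graph $\cC$, the \textbf{core}. The non-special points on rays are \textbf{ray points}.

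A germ at a special point is a \textbf{spine germ} if its direction contains a special point, and is \textbf{pure} otherwise. There are finitely many spine germs. A pure germ is \textbf{essential} if its direction contains a ray point.

The graph of steps between germs has valence two, and we call its components \textbf{lines}. A \textbf{block} is a maximal connected set of pure germs within a line. A step within a block carries one direction onto the next. So if one germ of a block is essential then all are, and we call the block essential.

Theorem~\ref{thm:linear} follows from three propositions about saturated systems.

\begin{proposition}\label{prop:count}
Every essential block has an end. If there are $\sigma$ spine germs, the number of essential blocks is at most $2\sigma+4(|\Sigma|+\chi(\cC)-1)$.
\end{proposition}

\begin{proposition}\label{prop:compress}
If there is an infinite essential block, then there is an admissible system with one more letter $t$, the same special points and the same spine germs. Its steps at special points are the old ones, together with one new edge of the core labelled $t$. If it is saturated, it has more finite essential blocks than the old system.
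\end{proposition}

\begin{proposition}\label{prop:finish}
If there are only finitely many essential germs, then some solution $\varphi'$ has $\|\varphi'^{-1}\|$ small.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose a saturated system with as few rays as possible. While it has an infinite essential block, apply Proposition~\ref{prop:compress}. The new system is saturated, since otherwise a step that used to begin a ray would now lead to a special point, and saturating would give fewer rays.

The numbers $\sigma$ and $|\Sigma|+\chi(\cC)$ do not change, while the number of finite essential blocks increases. By Proposition~\ref{prop:count} the process stops. At that stage there are finitely many essential blocks, all finite. Proposition~\ref{prop:finish} now contradicts the choice of $w$.
\end{proof}

We prove Propositions~\ref{prop:count} and~\ref{prop:finish} first.

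\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $d$ be an essential germ, with a ray point $v$ in its direction. Follow the ray from $v$ back to its start. These steps carry $d$ along with $v$ for as long as the image of $d$ is a pure germ. Since the image of $v$ eventually becomes special, the block of $d$ has an end.

The germ just past that end is a spine germ or a germ at a ray point. The first case accounts for at most $2\sigma$ blocks. In the second case the line continues along the ray forever, and one line has at most two blocks of this kind. It is therefore enough to show that at most $2|\Sigma|-2+2\chi(\cC)$ infinite lines contain an essential germ.

Take finitely many such lines, and an essential germ on each. Let $S_0$ consist of the special points and an initial segment of each ray, so long that the hull $K_1$ of $S_0$ contains the chosen germs. For $a\in\Sigma$, the set
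\[
A_a'=\{v\in K_1\cap\bar A_a: v\cdot a\in K_1\}
\]
is empty or a finite tree. In any finite tree $\sum_v(\deg v-2)=-2$, so
\begin{equation}\label{eq:index}
\sum_{v\in K_1}(\deg_{K_1}v-2)-\sum_{a\in\Sigma}\sum_{v\in A'_a}(\deg_{A'_a}v-2)\leq2|\Sigma|-2 .
\end{equation}

Choose a finite set $S$ with $S_0\subseteq S\subseteq K_1$. It should contain $v$ for each nonzero term of the first sum, and both $v$ and $v\cdot a$ for each nonzero term of the second. Let $G$ be the graph of steps between points of $S$. Let $G'$ be the graph of steps between germs of $K_1$ at points of $S$. The left side of \eqref{eq:index} equals $\chi(G')-2\chi(G)$. We split it over the components of $G$, noting that each component of $G'$ is a path or a cycle.

Let $H$ be a component of $G$ with no special point, and let $H'$ be the part of $G'$ over it. Then $H$ is a path or a cycle. It misses $S_0$, so it contains no leaf of $K_1$. If $H$ is a cycle, then $\chi(H')\geq0=2\chi(H)$. If $H$ is a path, each component of $H'$ maps injectively to $H$. Two germs at one point then lie in different components, so $\chi(H')\geq2=2\chi(H)$.

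The other components of $G$ make up $\cC$ with initial segments of rays attached, so their Euler characteristic is $\chi(\cC)$. Each of our lines contributes its own path to the part of $G'$ over them. The required bound now follows from \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finish}]
Every germ at a special point begins in a unique region. Let $\cD$ be the finite family of regions in which the spine germs and the essential germs begin. Call a point \emph{marked} if it is special or a ray point. Steps take marked points to marked points.

A region outside $\cD$ is a branch attached to a single $Z(z)$, and its image contains no marked point other than $z$. So each component of $N$ contains exactly one $Z(z)$. We claim that if a passage with label $u$ leads from the component of $Z(z)$ to that of $Z(z')$, then $z\cdot u=z'$.

This is clear if both endpoints are at small distance from $Z$. Otherwise, reversing the passage if necessary, its initial vertex $v$ is at large distance from $Z$. Choose a leaf $v'$ of $K$ such that $v$ lies between $Z$ and $v'$. The segment $I=[z,\bar v']$ has no marked point except $z$.

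Let $u'$ be a prefix of $u$ of bounded length. We see by induction on $|u'|$ that the steps of $u'$ can be applied to all of $I$, and that $I\cdot u'$ has no marked point except $z\cdot u'$. Indeed, this last property puts $I\cdot u'$ in both domains of the region containing $v\cdot u'$. In particular, $v\cdot u'$ and $v'\cdot u'$ lie in the same region.

The leaf $v'$ lies on some $\gamma_g$, which is forced to follow these steps. By Lemma~\ref{lem:dickson}(a), $u$ has bounded length. Thus $I\cdot u$ has no marked point except $z\cdot u$. The endpoint $v\cdot u$ is therefore at large distance from $Z$, in a region outside $\cD$ attached to $Z(z')$. The segment from $\bar v\cdot u$ to the marked point $z\cdot u$ must then contain $z'$. Hence $z'=z\cdot u$, as claimed.

Now take $\varphi'$ from Lemma~\ref{lem:dickson}(b). By the claim, each $\varphi'^{-1}(y)$ fixes the point $\bar1$. This means that its length is small.
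\end{proof}

For Proposition~\ref{prop:compress} we must follow a block for an unbounded number of steps. The difficulty is that small errors could accumulate, and the next two lemmas show that they do not.

Fix a large integer $L$ less than a tenth of the distance between any two components of $Z$. Orient each edge outside $Z$ and within distance $2L$ of it away from the nearest component. Say that $e'$ is \textbf{beyond} $e$ if $e\neq e'$ and $e$ lies on the path from that component to $e'$. For two such edges at distance at most $2L$, this holds exactly when $e$ points towards $e'$. The relation is thus preserved by isometries that respect the orientations of the two edges.

A \textbf{pass} is an internal track of pure edges $f_0,\dots,f_m$, with letters $a_1,\dots,a_m$, together with special points $z_0,\dots,z_m$, such that:
\begin{itemize}
\item the branches $B_i$ of the $f_i$ satisfy $B_{i-1}\cdot a_i=B_i$;
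\item $z_{i-1}\cdot a_i=z_i$;
\item the path $\pi_i$ from $Z(z_i)$ up to and including $f_i$ has length between $L/2$ and $2L$.
\end{itemize}
Subintervals and reversals of passes are passes. Only the first vertex of $\pi_i$ is special, so $\pi_i$ lies in exactly two domains. They are those of $a_i^{-1}$ and $a_{i+1}$, and this defines $a_0$ and $a_{m+1}$.

An edge of $\pi_i$ \textbf{survives} to time $j$, earlier or later, if its successive images lie on the paths $\pi_i,\dots,\pi_j$. If an edge survives, so do the edges of $\pi_i$ beyond it. We record two more facts.
\begin{enumerate}[label=(P\arabic*)]
\item Suppose that an edge $e$ lies on the path at two times, in the same pass or in different passes, and that the next letter is the same at both times. Then the subsequent letters and images of $e$ agree for as long as $e$ survives from either time and both passes continue.
\item There is a set $E$, with a small number of edges, that contains every edge of any $\pi_i$ which fails to survive to time $i-1$.
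\end{enumerate}
For (P1), note that an edge $e$ near $Z(z)$ survives the letter $a$ exactly when $Z(z\cdot a)$ lies behind the oriented edge $e\cdot a$. If it does, then $e\cdot a$ lies in exactly two domains, and this determines the following letter. For (P2), take the edges in the hulls of $Z(z\cdot a)\cup(Z(z)\cap A_a)\cdot a$, over all steps of the core in both directions.

\begin{lemma}\label{lem:period}
Let $e_0$ be an edge of $\pi_s$ that survives to time $m$, with images $e_i$ on $\pi_{s+i}$. Suppose that $e_p$ is beyond $e_0$ and that $a_{s+p+1}=a_{s+1}$. Then $(m-s)/p$ is bounded.
\end{lemma}
\begin{proof}
We may take $p$ minimal for the given $e_0$ and $s$. Suppose that $(m-s)/p$ is unbounded. The edge $e_0$ lies on $\pi_{s+p}$, so by (P1) the letters from $a_{s+1}$ onwards have period $p$. Applying these letters to the pair $(e_0,e_p)$ shows that $e_{i+p}$ is beyond $e_i$ for all $i$. Hence each branch $B_{s+j}$ lies beyond the edge $e_i$ with $0\leq i<p$ and $i\equiv j\pmod p$.

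We claim that none of $e_0,\dots,e_{p-1}$ is beyond another. Otherwise $e_{i+q}$ is beyond $e_i$ for some $0\leq i<p$ and $0<q<p$. Then $e_i$ lies on $\pi_{s+i+q}$, so $a_{s+i+1}$ equals $a_{s+i+q}^{-1}$ or $a_{s+i+q+1}$.

In the first case, apply (P1) to the pass and its reversal. It shows that the nonempty reduced word $a_{s+i+1}\cdots a_{s+i+q}$ is its own inverse, which is impossible. In the second case, (P1) shows that the letters have period $q$ from $a_{s+i+1}$ onwards. Since they have period $p$, they have period $q$ from $a_{s+1}$ onwards. The word $a_{s+1}\cdots a_{s+i}$ then carries $(e_0,e_q)$ to $(e_i,e_{i+q})$. So $e_q$ is beyond $e_0$, contradicting the minimality of $p$. This proves the claim.

The spine is a finite union of paths between components of $Z$. By the claim, all but finitely many of $e_0,\dots,e_{p-1}$ are pure. The claim also shows that the branches of the pure ones are disjoint and contain none of the other $e_i$ or their roots. A step between consecutive pure $e_i$ carries branch onto branch, since each branch lies in both domains of its edge. We can therefore compress every maximal run of three or more consecutive pure edges among $e_0,\dots,e_{p-1}$. This takes finitely many compressions, and leaves only finitely many of these edges.

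The branch $B_s$ contains a leaf of $K$ at large distance from $Z$. This leaf lies on some $\gamma_g$, which follows its images through all the $B_{s+j}$. After the compressions, this part of $\gamma_g$ still has at least $\lfloor(m-s)/p\rfloor$ vertices. They are non-special, and lie in the finitely many old regions that contain the remaining $e_i$. We have added finitely many special vertices, so these old regions break into finitely many new ones, each with finitely many boundary edges. This contradicts Lemma~\ref{lem:dickson}(a).
\end{proof}

\begin{lemma}\label{lem:drift}
For every pass there is a small $\rho$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each edge of each $\pi_i$, apart from the first $\rho$, survives to times $0$ and $m$;
\item all but finitely many $\pi_i$ have at most $\rho$ edges in the spine.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $j$, and trace backwards an edge of $\pi_j$ that does not survive to time $0$. It is the image of an edge $e$ of some $\pi_s$ that does not survive to time $s-1$. By (P2), $e\in E$. Group these edges of $\pi_j$ according to the pair $(e,a_{s+1})$. There are at most $2|E|$ groups.

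Let $s_1<\dots<s_\nu$ be the times in one group, and suppose $\nu\geq2$. Let $p=s_{k+1}-s_k$ be the least gap. At time $s_{k+1}$, the image of the copy of $e$ from time $s_k$ survives backwards, while $e$ itself does not. So that image is beyond $e$. By (P1), the hypotheses of Lemma~\ref{lem:period} hold for $e$, $s_1$ and $p$, in the pass ending at time $j$. Thus $\nu\leq(j-s_1)/p+1$ is bounded.

The maximum of $\nu$ over all groups and all $j$ is attained, so it too is bounded. The edges failing to survive to time $0$ therefore form an initial segment of uniformly small length. The same argument for the reversed pass gives (a).

(b) There are finitely many spine edges at distance exactly $\rho$ from $Z$. Any $\pi_i$ with more than $\rho$ edges in the spine contains one of them. Fix such an edge $e$ and a letter $a$, and consider the times $s$ at which $e$ lies on $\pi_s$ and $a_{s+1}=a$. From each of these times $e$ survives in both directions.

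Suppose there are at least two such times, and let $s$ and $s+p$ realize the least gap. The image of $e$ from time $s$ lies on $\pi_{s+p}$, and it differs from $e$ by (S2). If it is beyond $e$, use (P1) to apply Lemma~\ref{lem:period} at the first of our times. Otherwise, the backward image of $e$ from time $s+p$ is beyond $e$ on $\pi_s$. In that case apply the lemma to the reversed pass, at the last of our times. Either way the number of times is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
List an infinite essential block as $d_0,d_1,\dots$, starting from its end. Choose $L$ as above, so that the direction of $d_0$ contains an edge $f_0$ at distance $L$ from $Z$. Follow $f_0$ along the steps of the block, and continue to a maximal pass $f_0,\dots,f_m$. It exists by (S2), and $m$ is unbounded. For all $i\leq m$, let $d_i$ be the germ at $z_i$ pointing towards $f_i$. It is pure exactly when $\pi_i$ has a small number of edges in the spine.

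Take $\rho$ from Lemma~\ref{lem:drift}. The lengths of the $\pi_i$ differ from one another by at most $\rho$, so the pass does not stop on account of their lengths. Hence either $z_m\cdot a_{m+1}$ is a ray point, or the far side of $f_m\cdot a_{m+1}$ contains a special vertex. In the second case $d_m\cdot a_{m+1}$ is a spine germ.

By Lemma~\ref{lem:drift}(b), there is a greatest $l\leq m$ such that $d_0,\dots,d_l$ are all pure. Moreover, some small $\rho'$ bounds the number of spine edges on each of $\pi_0,\dots,\pi_l$. The number $l$ is unbounded, and $d_l\cdot a_{l+1}$ is a spine germ or a germ at a ray point.

Let $e_0$ be the edge of $\pi_0$ at distance $\rho'+2\rho+1$ from $Z$. It survives, and its images $e_0,\dots,e_l$ are pure and at small distance from $Z$. Compress this track, whose branches we call $D_0,\dots,D_l$. Then add to $Z$ the paths joining $o_0$ and $o_l$ to $Z(z_0)$ and $Z(z_l)$.

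Any new leaf of $K$ is a root $o_i$, and so is at small distance from $Z$. The new system is therefore admissible. It has the same special points and spine germs. No step at a special vertex was deleted, and the only special points in $\bar A_t$ and $\bar A_{t^{-1}}$ are $z_0$ and $z_l$ respectively. So the steps at special points are as stated.

Suppose that the new system is saturated. Since $l$ is unbounded, a pure germ that pointed into some $D_i$ belonged to an infinite block. The finite blocks are thus unchanged. The germs $d_0$ and $d_l$, joined by $t$, form a new finite block.

It remains to check that these blocks keep their ray points. An old ray that takes a deleted step does so first from $D_0$ or $D_l$. After that it stays in $D_1,\dots,D_{l-1}$ forever, again because $l$ is unbounded. So a ray point outside $D_1,\dots,D_{l-1}$ is reached without deleted steps, and is still a ray point. This applies to the ray points in the direction of $d_0$ and in the directions of the old finite blocks. The number of finite essential blocks has increased.
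\end{proof}

\section{An algorithm for the potentially positive words}\label{sec:alg}

We first turn Theorem~\ref{thm:linear} into a bound on a solution itself.

\begin{lemma}\label{lem:poly}
There is a polynomial $R$, depending only on $r$, such that every potentially positive word of length $n\geq1$ has a solution with $\|\varphi\|\leq R(n)$.
\end{lemma}
\begin{proof}
Theorems~\ref{thm:linear} and~\ref{thm:LSV} give an isomorphism $\varphi_1$ with $\|\varphi_1\|\leq c(C_rn)^M$ that takes $w$ to a conjugate of a positive word. The cyclic reduction of $\varphi_1(w)$ is then positive. It is reached by conjugating by a word of length at most $n\|\varphi_1\|$. This gives a solution with $\|\varphi\|\leq(1+2rn)\|\varphi_1\|$.
\end{proof}

Fix an input $w=w_1\cdots w_n$ with $w_i\in X^{\pm1}$, and put $R=R(n)$. Let $\theta$ be a homomorphism from $F(X)$ to any free group $F(\Omega)$, with $\|\theta\|\leq R$. We do not assume that $\theta$ is injective. Its \textbf{$j$-profile} is the list of numbers
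\[
|\theta(x)|\quad(x\in X),\qquad|\theta(w_1\cdots w_i)|\quad(1\leq i\leq j).
\]

\begin{lemma}\label{lem:few}
For each $j\leq n$, the number of $j$-profiles is bounded by a polynomial in $n$ depending only on $r$.
\end{lemma}
\begin{proof}
We may fix $\Omega$ with $R$ letters. For each $\omega\in\Omega$ choose two lines in $\mathbb R^2$, with all $2R$ lines distinct. For $q>1$, let $h_q(\omega)\in\mathrm{SL}_2(\mathbb R)$ have these eigenlines, with eigenvalues $q$ and $q^{-1}$. This defines a representation $h_q$ of $F(\Omega)$.

For $a\in\Omega^{\pm1}$, the matrix $q^{-1}h_q(a)$ tends to a rank-one projection as $q\to\infty$. A product of these projections is nonzero when the corresponding word is reduced. So for a sufficiently large fixed $q$, every $u\in F(\Omega)$ of length at most $nR$ satisfies
\[
q^{2|u|-1}<\operatorname{tr}\bigl(h_q(u)h_q(u)^{\intercal}\bigr)<q^{2|u|+1}.
\]

Let $g$ be a generator of $F(X)$ or a prefix of $w$, and put $u=\theta(g)$. The trace above is a polynomial of degree at most $2n$ in the $4r$ entries of the matrices $h_q(\theta(x))$, since inverses can be written as adjugates. The length of $\theta(g)$ is determined by the signs of this polynomial minus $q^{2\ell+1}$, for $0\leq\ell\leq nR$. None of these differences vanishes. A profile is thus determined by the signs of at most $(n+r)(nR+1)$ polynomials in $4r$ variables, and Theorem~\ref{thm:Warren} applies.
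\end{proof}

\begin{lemma}\label{lem:test}
In polynomial time we can decide whether a given list of numbers is a $j$-profile. If it is, we can construct a homomorphism $\theta_*$ with that profile, from which every other homomorphism with that profile is obtained by a letter-to-letter substitution.
\end{lemma}
\begin{proof}
For each $x\in X$, write down a word of the prescribed length, using a new symbol in every position. Multiply these words and their inverses from left to right, as dictated by $w_1\cdots w_j$. At each multiplication, the prescribed lengths determine how many pairs of letters cancel. Delete that many pairs, and for each pair identify one letter with the inverse of the other. Reject if the number of pairs is impossible, or if the identifications make a symbol equal to its own inverse.

The classes of symbols define an alphabet and a homomorphism $\theta_*$. Any $\theta$ with the given profile respects the identifications, so it is obtained from $\theta_*$ by a letter-to-letter substitution. This substitution takes the words we wrote down, and our partial products, to reduced words. They were therefore reduced already, and $\theta_*$ has the given profile. So it suffices to compute the profile of $\theta_*$ and compare.
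\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Begin with the $0$-profiles, of which there are at most $(R+1)^r$. A $j$-profile has at most $R+1$ candidate extensions, one for each possible amount of cancellation at the next letter. Using Lemma~\ref{lem:test}, we keep those that are $(j+1)$-profiles. By Lemma~\ref{lem:few}, this lists all the $n$-profiles in polynomial time.

For each $n$-profile construct $\theta_*$. Test whether it is injective, by folding and checking that its image has rank $r$. Test also that no letter occurs in $\theta_*(w)$ together with its inverse. Accept if some profile passes both tests. In that case Proposition~\ref{prop:inj} produces a solution.

Conversely, suppose that $w$ is potentially positive, and take $\varphi$ from Lemma~\ref{lem:poly}. Let $\theta_*$ belong to the $n$-profile of $\varphi$. Since $\varphi$ factors through $\theta_*$, the map $\theta_*$ is injective. The substitution takes $\theta_*(w)$ letter by letter to the positive word $\varphi(w)$, so $\theta_*(w)$ contains no letter together with its inverse. Hence the algorithm accepts.
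\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CS}]
We describe a nondeterministic machine using linear space. It checks that the input is cyclically reduced, and guesses words $v_1,\dots,v_r$ of total length at most $C_rn$. It then guesses a positive product of the $v_i$ one factor at a time, storing only the reduced form of the partial product, and checks that the result is $w$. In the same way it checks that each $x\in X$ is a product of the $v_i^{\pm1}$. It rejects if a stored word ever has length greater than $(C_r+1)n$.

If the machine accepts, then the $v_i$ generate $F_r$. They are therefore a basis, and $w$ is positive in it. If $w$ is potentially positive, Theorems~\ref{thm:linear} and~\ref{thm:BCC} provide an accepting run.
\end{proof}

\section{Towards a uniform algorithm}\label{sec:towards}

Theorem~\ref{thm:main} treats one rank at a time, and this leaves two parts of Question~\ref{Q} open.

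First, Dickson's lemma and the ultrapower give no numerical value for $C_r$. The procedure of Section~\ref{sec:alg} is explicit once the polynomial $R$ is supplied. With any choice of $R$ it runs in polynomial time and accepts only potentially positive words. Theorem~\ref{thm:linear} is what guarantees that some choice accepts all of them.

\begin{question}
What is the least possible value of $C_r$, and how does it grow with $r$?
\end{question}

Second, the degree of the running time depends on $r$, through Theorem~\ref{thm:LSV} and Lemma~\ref{lem:few}.

\begin{question}
Is potential positivity $\mathrm{NP}$-hard when the rank is part of the input?
\end{question}

The table collects the bounds discussed in this paper.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
& basis length needed & time & language $\PP_r$\\
\hline\hline
$F_2$ & $\Theta(n)$ & $O(n^2)$, see \cite{Shpilrain} & context-sensitive, not context-free\\
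\hline
$F_r$, $r\geq3$ & $\Theta(n)$ & polynomial & context-sensitive, not context-free\\
\hline
\end{tabular}
\end{center}

\end{document}
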